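\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\pso}{\mathbb{P}^3}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[The regularity problem for rank two bundles]{The regularity problem for rank two\\ vector bundles on projective three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a semistable vector bundle of rank two on $\pso$ in characteristic zero, with $c_1=0$ or $-1$. We prove that $E$ is $2c_2$-regular in the sense of Castelnuovo and Mumford. Syzygy bundles of primitive multiple lines attain the bound whenever $c_2=r(r+1)$, and for infinitely many $c_2$ they give stable examples within $2\sqrt{c_2}$ of it. We also show that a semistable bundle of any rank on $\PP^N$, in any characteristic, is globally generated once its slope is at least $2\Delta+\sqrt{2\Delta}$, where $\Delta$ is its discriminant. The leading coefficient $2$ is again optimal.
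\end{abstract}

\maketitle

\section{Introduction}

\subsection{The regularity problem for space curves}
A coherent sheaf $F$ on $\PP^N$ is \emph{$m$-regular} if $\HH^i(F(m-i))=0$ for all $i>0$, and the least such $m$ is the \emph{regularity} $\reg(F)$. An $m$-regular sheaf is also $(m+1)$-regular, and $F(m)$ is generated by its global sections \cite[Lecture 14]{Mum}. The regularity therefore tells from which twist onward Serre's vanishing and generation theorems hold. The \emph{regularity problem} for a class of sheaves asks for the best bound on $\reg(F)$ in terms of numerical invariants.

The model for an answer is the theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}, which completed work of Castelnuovo: the ideal sheaf of an integral nondegenerate curve of degree $d$ in $\pso$ is $(d-1)$-regular. The bound is attained for a visible reason, since there are curves with a $(d-1)$-secant line. General arguments by induction on hyperplane sections give only a bound that is quadratic in $d$.

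\subsection{The regularity problem for rank two bundles}
Rank two vector bundles on $\pso$ are tied to space curves by the Serre correspondence \cite{Ha1}. We twist such a bundle $E$ so that $c_1(E)=0$ or $-1$, and we use the words stable and semistable in the sense of slopes. The semistable bundles with given $c_2$ form a bounded family, so $\reg(E)$ is bounded by a function of $c_2$.

Explicit bounds of this kind go back to Elencwajg and Forster \cite{EF}; see \cite{Bro} for a survey of general results. For stable bundles, the groups $\HH^2(E(m))$ are controlled by the theory of the spectrum, and they vanish from about $m=c_2/2$ on \cite{Ha2}. The difficulty is to find the last nonzero group $\HH^1(E(m))$. For this, Mumford's induction on plane sections gives a bound quadratic in $c_2$. Instanton bundles are $c_2$-regular \cite{CM}, but they are not typical: some of Ein's generalized null correlation bundles \cite{Ein} have regularity $(3c_2-1)/2$.

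Jumping lines play the role of multisecant lines, because a summand $\coo_L(-a)$ of $E|_L$ forces $\reg(E)\ge a$. Chang \cite{Cha} bounded the order of jumping lines in terms of $c_2$; see \cite{Rao} for the case of instantons. Such a bound does not by itself control the cohomology of $E$. Our main result does.

\begin{thm}\label{main}
Let $E$ be a semistable vector bundle of rank two on $\pso$, over an algebraically closed field of characteristic zero, with $c_1(E)\in\{0,-1\}$. Then
\begin{equation}\label{bound}\tag{$\star$}
\reg(E)\le 2c_2(E).
\end{equation}
In particular, $\HH^1(E(m))=0$ for $m\ge 2c_2-1$, and $E(2c_2)$ is globally generated. Moreover, for every integer $r\ge1$ there exist
\begin{enumerate}[(i)]
\item a semistable bundle with $c_1=0$, $c_2=r^2+r$ and regularity $2c_2$;
\item a stable bundle with $c_1=0$, $c_2=r^2+3r+1$ and regularity at least $2c_2-2r-1$;
\item a stable bundle with $c_1=-1$, $c_2=r^2+r$ and regularity at least $2c_2-r$.
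\end{enumerate}
\end{thm}

Thus \eqref{bound} is an equality for infinitely many $c_2$, and the coefficient $2$ cannot be lowered for stable bundles of either parity. We do not determine the exact maximum for the other values of $c_2$, nor the exact maximum among stable bundles.

The proof starts from a way of lifting sections from a line $\ell$ to the whole space. We blow up a point of $\ell$ and modify $E$ along the exceptional divisor until it becomes trivial on $\ell$. The obstruction to lifting is then annihilated by the equation of a divisor of jumping lines, whose degree is computed as in Barth's work \cite{Bar}. This step uses neither the rank nor the dimension, and it yields a second result.

\begin{thm}\label{anyrank}
Let $E$ be a semistable vector bundle of rank $s$ on $\PP^N$, $N\ge2$, over an algebraically closed field of any characteristic. Put $\mu=c_1/s$ and $\Delta=c_2-\frac{s-1}{2s}c_1^2$. Then $E(m)$ is globally generated whenever
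\[
\mu+m\ \ge\ 2\Delta+\sqrt{2\Delta}.
\]
On $\pso$, for every $s\ge 2$, the term $2\Delta$ cannot be replaced by a smaller multiple of $\Delta$.
\end{thm}

Global generation alone does not give \eqref{bound}: passing from it to regularity through the Griffiths vanishing theorem would triple the bound. We argue instead on the module $\bigoplus_m\HH^1(E(m))$. Lifting sections from a general line shows that its dual has depth two in a long range of degrees, while the self-duality of $E$ limits its size. If \eqref{bound} fails, a persistence argument in the spirit of Gotzmann \cite{Got} then produces a one dimensional quotient $G$ of $E$, of small degree, that accounts for the last nonzero group $\HH^1$. Counting dimensions on a plane excludes every such $G$, except possibly one supported on a single line. That case is settled on the first infinitesimal neighbourhood of the line.

\subsection{Content of the paper}
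Section \ref{lifting} contains the construction of sections. Section \ref{planes} bounds the cohomology of $E$ on a plane through a point all of whose lines jump. In Section \ref{reduction} we construct the quotient $G$, and in Section \ref{sheafG} we show that it cannot exist, which proves \eqref{bound}. The bound of Theorem \ref{anyrank} is proved in Section \ref{higher}. Section \ref{sharp} gives the examples for both theorems.

\section{Construction of sections from a line}\label{lifting}

We work over an algebraically closed field $k$, of arbitrary characteristic in this section.

\begin{prop}\label{lift}
Let $E$ be a vector bundle of rank $s$ on $\PP^N$, $N\ge2$, and let $\ell$ be a line. Fix a splitting $E|_\ell=\bigoplus_{i=1}^s\coo_\ell(a_i)$ and put
\[
\delta=c_2(E)-\sum_{i<j}a_ia_j .
\]
For every $v\in\ell$ and every $i$ there is a section of $E(\delta-a_i)$ whose restriction to $\ell$ lies in the $i$-th summand $\coo_\ell(\delta)$ and has no zero outside $v$. Consequently $\delta\ge0$, and for $m\ge\delta-\min_i a_i$:
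\begin{enumerate}[(i)]
\item $E(m)$ is generated by global sections at every point of $\ell$;
\item in characteristic zero, $\HH^0(E(m))\to\HH^0(E|_\ell(m))$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta:X\to\PP^N$ be the blow-up of $v$, with exceptional divisor $B$. Projection from $v$ gives a $\PP^1$-bundle $\pi:X\to\PP^{N-1}$, of which $B$ is a section. We have $\pi^*\coo(1)=\beta^*\coo(1)(-B)$, and the strict transform of $\ell$ is the fibre over a point $o$.

Choose a frame $e_1,\dots,e_s$ of $E$ near $v$ such that $e_i|_\ell$ spans the $i$-th summand. Let $F$ be the vector bundle on $X$ that equals $\beta^*E$ away from $B$ and equals $\bigoplus\coo_X(-a_iB)e_i$ near $B$. Then $F$ is trivial on $\pi^{-1}(o)$, and $F|_B=\bigoplus\coo(a_i)$.

The complex $R\pi_*F(-B)$ vanishes near $o$. It is therefore represented by a map between two vector bundles of equal rank, whose determinant is a form $\Theta$ with $\Theta(o)\ne0$. In particular $\pi_*F(-B)=0$, and $\Theta$ annihilates $R^1\pi_*F(-B)$.

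We claim that $\deg\Theta=\delta$. Restricting to a line through $o$, we may assume $N=2$, and then $\deg\Theta=-\chi(F(-B))$. The difference $\chi(F(-B))-\chi(\beta^*E)$ is computed near $B$, so it depends only on the $a_i$. For the split bundle $E_0=\bigoplus\coo(a_i)$ the construction gives $F_0=\bigoplus\pi^*\coo(a_i)$, and $\chi(F_0(-B))=0$. Hence $\chi(F(-B))=\chi(E)-\chi(E_0)$, which equals $-\delta$ by Riemann--Roch on $\PP^2$.

Now consider the exact sequence
\[
0\to\pi_*F\to\bigoplus_j\coo(a_j)\to R^1\pi_*F(-B).
\]
The map $\Theta:\coo(a_i-\delta)\to\coo(a_i)$ factors through $\pi_*F$, and so defines a section of $F\otimes\pi^*\coo(\delta-a_i)$. On the fibre over $o$ this is a section of a trivial bundle, and its value on $B$ is a nonzero vector of the $i$-th summand. So it lies in that summand and vanishes nowhere on the fibre. Away from $B$ it is a section of $E(\delta-a_i)$, which extends across $v$ because $N\ge2$. This is the required section.

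For (i), take $v$ different from the given point and multiply these sections by forms of degree $m-\delta+a_i\ge0$. For (ii), note that the restriction of the $i$-th section is the $\delta$-th power of a linear form vanishing at $v$. In characteristic zero these powers span $\HH^0(\coo_\ell(\delta))$ as $v$ varies, and we multiply by forms as before.
\end{proof}

\section{Restriction to planes}\label{planes}

In Sections \ref{planes}--\ref{sheafG} the characteristic is zero, and $E$ is a semistable rank two bundle on $\pso$ with
\[
c_1(E)=-\eps,\quad \eps\in\{0,1\},\qquad c_2(E)=n .
\]
Thus $E^\vee\cong E(\eps)$ and $\HH^0(E(\eps-1))=0$.

A line $\ell$ has \emph{order} $r\ge0$ if $E|_\ell\cong\coo_\ell(r)\oplus\coo_\ell(-r-\eps)$. It is \emph{balanced} if $r=0$. A general line is balanced by the Grauert--M\"ulich theorem \cite[Chapter II, \S2]{OSS}. We denote by $r(p)$ the order of a general line through the point $p$. On an integral curve $C$, the function $r(p)$ takes a constant value $r(C)$ on a dense open subset. Put
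\[
\kappa(r)=n+(r+\eps)(r+1).
\]
For a line of order $r$ we have $\delta=n+r(r+\eps)$, so Proposition \ref{lift} gives the following.

\begin{lemma}\label{gen}
We have $n\ge0$. The bundle $E(m)$ is generated by global sections at $p$ for $m\ge\kappa(r(p))$. If $\ell$ is balanced, then $\HH^0(E(m))\to\HH^0(E|_\ell(m))$ is surjective for $m\ge n+\eps$. \qed
\end{lemma}

Call a section of $E(b)$ \emph{regular} if it does not vanish on a surface. We say that it has \emph{type $(\alpha,\alpha')$ at $p$} if, in some local frame, its two components lie in $\mm_p^{\alpha}$ and $\mm_p^{\alpha'}$.

\begin{lemma}\label{point}
Let $r=r(p)$ and assume $r+\eps>0$. Then for some $b\ge\eps$ there is a regular section of $E(b)$ of type $(b+r,b+r)$ at $p$.
\end{lemma}

\begin{proof}
Blow up $p$, and keep the notation $\beta,\pi,B$ of Section \ref{lifting}. The sheaf $\pi_*\beta^*(E(-r))$ is reflexive of rank one on $\PP^2$, hence isomorphic to $\coo(-j)$ for some $j$. We obtain a section of
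\[
\beta^*(E(-r))\otimes\pi^*\coo(j)=\beta^*(E(j-r))(-jB).
\]
It has no zero on a general fibre of $\pi$. By the choice of $j$, it does not vanish on the inverse image of a curve. So it defines a regular section of $E(b)$, where $b=j-r$. Semistability gives $b\ge\eps$. Hence $j>0$, and the section vanishes to order $j$ at $p$.
\end{proof}

When $b=\eps$ and $p$ moves on a curve, one of the two orders increases.

\begin{lemma}\label{curve}
Let $C$ be an integral curve with $r=r(C)\ge1$, and put $\rho=r+\eps$. A nonzero section $\sigma$ of $E(\eps)$ is regular, and it has type $(\rho,\rho+1)$ at every point of $C$.
\end{lemma}

\begin{proof}
The section is regular because $\HH^0(E(\eps-1))=0$. Let $p\in C$ be general, and let $\sigma_p$ be the section constructed in Lemma \ref{point}. On a general line through $p$, the second summand $\coo(-r)$ of $E(\eps)$ has no sections. So $\sigma$ and $\sigma_p$ both lie in the first summand there, and $\sigma\wedge\sigma_p=0$. As both sections are regular, they differ by a nonzero constant. Thus $b=\eps$, and $\sigma$ vanishes to order at least $\rho$ at the general point of $C$, hence at every point of $C$.

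The jet of order $\rho$ of $\sigma$ along $C$ is then a section of $E(\eps)\otimes\mathrm{Sym}^\rho\,\Omega_{\pso}|_C$. Since $\mathrm{Sym}^\rho\,\Omega_{\pso}$ is a subbundle of a sum of copies of $\coo(-\rho)$, this jet is a collection of sections of $E(\eps-\rho)|_C$. The wedge product of any two of them lies in $\HH^0(\coo_C(\eps-2\rho))=0$. So at each point of $C$ their values lie on one line of the fibre. Choose a frame whose first vector spans that line.
\end{proof}

Write $T(m)=\hh^0(\coo_{\PP^2}(m))$, and write $E_H$ for the restriction of $E$ to a plane $H$.

\begin{lemma}\label{h0}
Let $\sigma$ be a regular section of $E(b)$ of type $(\alpha,\alpha')$ at $p$, with $\alpha,\alpha'\ge1$. For a general plane $H$ through $p$ and all $m$,
\[
\hh^0(E_H(m))\le T(m-b)+T(m+b-\eps-\alpha)+T(m+b-\eps-\alpha').
\]
\end{lemma}

\begin{proof}
The zero scheme $Z$ of $\sigma|_H$ is finite, and there is an exact sequence
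\[
0\to\coo_H(-b)\to E_H\to\cI_Z(b-\eps)\to0 .
\]
Forms of degree $l$ on $H$ inject into $\coo_{H,p}/\mm_p^{l+1}$. The ideal of $Z$ at $p$ has two generators, of orders at least $\alpha$ and $\alpha'$. Its image in this quotient therefore has dimension at most $T(l-\alpha)+T(l-\alpha')$.
\end{proof}

\begin{defn}
A plane $H$ is \emph{admissible} if it contains a balanced line and $\HH^0(E_H(\eps-1))=0$. For such a plane we put
\[
\eta(m)=\hh^1(E_H(m)),\qquad \Lambda(H)=\sum_{m\ge-1}\eta(m).
\]
\end{defn}

A general plane through any given point $p$ is admissible. It contains a balanced line, since it is spanned by $p$ and a general line. For $\eps=0$ this already implies $\HH^0(E_H(-1))=0$. For $\eps=1$, Lemmas \ref{point} and \ref{h0} give $\hh^0(E_H)\le T(-b)+2T(-r(p)-1)=0$.

\begin{lemma}\label{eta}
Let $H$ be admissible.
\begin{enumerate}[(i)]
\item For $m\ge-1$ we have $\eta(m)=n-T(m)-T(m-\eps)+\hh^0(E_H(m))$. In particular $\eta(-1)=n$.
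\item For $m\ge0$ we have $\eta(m)\le\max(\eta(m-1)-1,0)$. Hence $\eta(m)=0$ for $m\ge n-1$, and $\Lambda(H)\le\binom{n+1}{2}$.
\item $\sum_{m\in\mathbb Z}\eta(m)\le2\Lambda(H)$.
\item $\HH^2(E(m))=0$ for $m\ge n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is Riemann--Roch, as $\HH^2(E_H(m))=0$ for $m\ge-1$ by Serre duality. It gives (ii) in the case $\eps=1$, $m=0$.

Let $m\ge\eps$, and let $\ell\subset H$ be balanced. Then $\HH^1(E|_\ell(m))=0$, so $\eta(m)\le\eta(m-1)$, with equality exactly when $\HH^0(E_H(m))\to\HH^0(E|_\ell(m))$ is surjective. Both summands of $E|_\ell(m)$ have nonnegative degree, so surjectivity persists in all higher twists. In that case $\eta$ is constant from $m-1$ on, hence zero. This proves (ii).

Statement (iii) follows from the duality $\eta(m)=\eta(\eps-3-m)$. Finally, for $m\ge n-2$ the map $\HH^2(E(m))\to\HH^2(E(m+1))$ is injective by (ii), and (iv) follows.
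\end{proof}

Given $\rho\ge1$ and $u\in\{1,2\}$, consider the following condition on an admissible plane:
\begin{equation}\tag{$*_u$}
\hh^0(E_H(m))\le T(m-\eps)+T(m-\rho)+T(m-\rho-u)\quad\text{for } m\le2\rho+u-2 .
\end{equation}

\begin{lemma}\label{Lambda}
If $H$ satisfies $(*_u)$, then $z=n-\rho(\rho+u)$ is nonnegative, $\eta(m)=0$ for $m\ge2\rho+u-2+z$, and
\[
\Lambda(H)\le\Lambda_u:=\tfrac12\rho(\rho+u)(2\rho+u)+(2\rho+u-1)z+\binom{z+1}{2}.
\]
\end{lemma}

\begin{proof}
Put $m_0=2\rho+u-2$, and let $h$ be the Hilbert function of a complete intersection of type $(\rho,\rho+u)$ in $\PP^2$. By Lemma \ref{eta}(i),
\[
\eta(m)\le n-h(m)=z+\big(\rho(\rho+u)-h(m)\big)\qquad\text{for } -1\le m\le m_0 .
\]
The last bracket vanishes at $m=m_0$. Its sum over $m\ge-1$ is $\rho(\rho+u)(m_0/2+1)$, because the first difference of $h$ is symmetric about $m_0/2$. In particular $0\le\eta(m_0)\le z$. Now sum the displayed inequality over $-1\le m<m_0$, and use Lemma \ref{eta}(ii) from $m_0$ on.
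\end{proof}

\begin{prop}\label{goodplane}
Let $C$ be an integral curve with $r=r(C)\ge1$, and put $\rho=r+\eps$.
\begin{enumerate}[(i)]
\item Some admissible plane satisfies $(*_1)$.
\item Suppose $\eps=0$. If $\HH^0(E)=0$, or if a nonzero section of $E$ has type $(r,r+2)$ at some point, then some admissible plane satisfies $(*_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\HH^0(E(\eps))\ne0$, both statements follow from Lemmas \ref{curve} and \ref{h0} with $b=\eps$. Otherwise, apply Lemma \ref{point} at a general point $p\in C$. Then $b\ge\eps+1$, and a general plane through $p$ satisfies
\[
\hh^0(E_H(m))\le T(m-\eps-1)+2T(m-\rho).
\]
The difference $T(l)-T(l-1)=\max(l+1,0)$ is nondecreasing in $l$, so $(*_1)$ holds. If $\eps=0$, then $(*_2)$ holds as well, because $T(m-r)-T(m-r-2)\le T(m)-T(m-1)$ for $m\le2r$.
\end{proof}

\section{Reduction to the one dimensional case}\label{reduction}

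The \emph{degree} of a sheaf with one dimensional support is the leading coefficient of its Hilbert polynomial. For an integer $c\ge0$ put
\[
\Phi(c)=\sum_{a=0}^{c-1}(n+2-\eps-a)=c\,(n+2-\eps-c)+\binom{c+1}{2}.
\]

\begin{prop}\label{key}
Let $t$ be the largest integer with $\HH^1(E(t))\ne0$, and assume $t\ge2n-1$. Then there are an integer $d\ge1$ and a quotient $E\to G$, pure of dimension one and of degree at most $d$, such that
\begin{enumerate}[(i)]
\item $\HH^1(G(t))\ne0$;
\item $\HH^0(E(m))\to\HH^0(G(m))$ is zero for $m\le\max(n+\eps,\,2n+1-d)$;
\item $\Phi(c)\le\Lambda(H)$ for every admissible plane $H$ and every $c$ with $0\le c\le\min(d,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $\pso$. Put $E'=E^\vee(-t-4)$, and consider the graded $R$-modules of finite length
\[
M=\bigoplus_m\HH^1(E(m)),\qquad V=\bigoplus_j\HH^2(E'(j)).
\]
By Serre duality $V_j=\HH^1(E(t-j))^\vee$. Hence $V_0\ne0$, and $V_j=0$ for $j<0$. Let $H=\{x=0\}$ be an admissible plane, let $\ell=\{x=y=0\}$ be a balanced line, and put $Q=V/xV$.

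\smallskip
\emph{The length of $Q$.} On a module of finite length, the kernel and the cokernel of $x$ have the same length. This length is the same for $M$ and for its dual $V$. Since $E^\vee\cong E(\eps)$, the module $V$ is also a shift of $\bigoplus_m\HH^2(E(m))$. The restriction sequence of $H$ now shows that $\sum_m\eta(m)=2\dim Q$. By Lemma \ref{eta},
\begin{equation}\label{lengthQ}
\dim Q\le\Lambda(H)\le\binom{n+1}{2}.
\end{equation}

\smallskip
\emph{Depth.} Put $D=n+1-\eps$. We claim that
\begin{equation}\label{depth}
x:V_{j-1}\to V_j\quad\text{and}\quad y:Q_{j-1}\to Q_j\quad\text{are injective for } j\le D .
\end{equation}
Set $m=t-j+1$, so that $m\ge n-1+\eps$. The first map is dual to $\HH^1(E(m-1))\to\HH^1(E(m))$, which is surjective because $\eta(m)=0$. The space $Q_j$ is dual to the cokernel $W_m$ of $\HH^0(E(m))\to\HH^0(E_H(m))$, so the second map is dual to $y:W_m\to W_{m+1}$. By Lemma \ref{gen}, every section of $E_H(m+1)$ agrees on $\ell$ with a section of $E(m+1)$. Hence $y:W_m\to W_{m+1}$ is surjective, and \eqref{depth} follows.

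It follows that the numbers $q_j=\dim Q_j=\dim V_j-\dim V_{j-1}$, for $0\le j\le D$, are positive, nondecreasing and independent of $H$. If we had $q_0<q_1<\dots<q_{D-1}$, then $\dim Q$ would exceed $\binom{D+1}{2}$, contrary to \eqref{lengthQ}. So there is a least index $i$ with $q_i=q_{i+1}$, and $i\le D-2$.

Put $d=q_i$. Then $i\le d-1$, and $q_j\ge\min(j+1,d)$ for $0\le j\le D$. For $c\le\min(d,n)$ we get
\[
\Phi(c)=\sum_{j=0}^D\min(j+1,c)\le\sum_{j=0}^Dq_j\le\Lambda(H).
\]
As $d$ does not depend on $H$, this proves (iii).

\smallskip
\emph{A Cohen--Macaulay module.} Let $P=k[x,y]$. By \eqref{depth}, the part of $V/(x,y)V$ of degree at most $i$ has dimension $d$, and the part of degree $i+1$ is zero. Lift a basis to homogeneous elements $\nu_1,\dots,\nu_d\in V$, of degrees $0=e_1\le\dots\le e_d\le i$. They define a $P$-linear map
\[
\varphi:\widetilde V=\bigoplus_{a=1}^dP(-e_a)\longrightarrow V ,
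\]
which is surjective in degrees at most $i+1$. It is injective in degrees at most $D$. Indeed, by \eqref{depth} for $y$, the coefficients of a relation of degree at most $D$ vanish modulo $x$. By \eqref{depth} for $x$, the relation can then be divided by $x$, and we conclude by induction on the degree.

Multiplication by either of the other two variables of $R$ sends each $\nu_a$ into $V_{\le i+1}\cong\widetilde V_{\le i+1}$. This defines two $P$-linear endomorphisms of $\widetilde V$ of degree one, compatible with $\varphi$. They commute, because $\varphi$ is injective in degrees at most $i+2\le D$. Thus $\widetilde V$ is a Cohen--Macaulay $R$-module of dimension two, and $\varphi$ is $R$-linear.

The sheaf $\cN$ associated with $\widetilde V$ is pure of dimension one and has degree $d$. Its direct image under the projection $(x:y)$ is $\bigoplus\coo_{\PP^1}(-e_a)$, so
\begin{equation}\label{h1N}
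\HH^1(\cN(l))=0\qquad\text{for } l\ge i-1 .
\end{equation}

\smallskip
\emph{The quotient.} The Koszul complex on the two endomorphisms gives a resolution
\[
0\to F_0(-2)\to F_0(-1)^{\oplus2}\to F_0\to\cN\to0,\qquad F_0=\bigoplus_a\coo(-e_a).
\]
In the resulting spectral sequence for $\Ext^\bullet(\cN,E')$, the map $\varphi$ is an element of $E_2^{0,2}$. The term $E_2^{2,1}$ is a quotient of
\[
\bigoplus_a\HH^1(E'(e_a+2))=\bigoplus_a\HH^2(E(t-e_a-2))^\vee .
\]
This vanishes by Lemma \ref{eta}(iv), since $t-e_a-2\ge t-D\ge n-2$. Hence $\varphi$ comes from a class $\xi\in\Ext^2(\cN,E')$.

The first generator defines a map $\coo\to\cN$. Its image is $\coo_\Gamma$, for a locally Cohen--Macaulay curve $\Gamma$ of degree at most $d$. The restriction of $\xi$ to $\coo_\Gamma$ is nonzero, because its pull-back to $\Ext^2(\coo,E')=V_0$ is $\nu_1$. Put $\cN^*=\mathcal{E}xt^2(\cN,\omega_{\pso})$. The lower $\mathcal{E}xt$ sheaves of $\cN$ and $\coo_\Gamma$ vanish, so
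\[
\Ext^2(\cN,E')=\Hom(E(t),\cN^*),\qquad \Ext^2(\coo_\Gamma,E')=\Hom(E(t),\omega_\Gamma).
\]
Thus $\xi$ gives a nonzero composite map $E(t)\to\cN^*\to\omega_\Gamma$. Let $G(t)$ be its image.

Being a nonzero subsheaf of $\omega_\Gamma$, the sheaf $G(t)$ is pure of degree at most $d$, and $\HH^1(G(t))=\Hom(G(t),\omega_\Gamma)^\vee\ne0$. This proves (i). Finally, $\HH^0(\cN^*(m-t))=\HH^1(\cN(t-m))^\vee$ vanishes for $m\le t+1-i$ by \eqref{h1N}. Since $t+1\ge2n$ and $i\le\min(D-2,d-1)$, this proves (ii).
\end{proof}

\section{The sheaf $G$}\label{sheafG}

We need one standard estimate.

\begin{lemma}\label{speciality}
Let $G$ be a sheaf on $\pso$ of dimension one and degree at most $d$. If $G(\kappa)$ is generated by global sections outside a finite set, then $\HH^1(G(m))=0$ for $m\ge\kappa+d-2$.
\end{lemma}

\begin{proof}
The subsheaf of $G(\kappa)$ generated by global sections has finite colength. It has a filtration whose quotients are structure sheaves of schemes $Y$ that are finite, or one dimensional of degree at most $d$. A general plane section of such a $Y$ has length at most $d$, so it imposes independent conditions on forms of degree $l\ge d-1$. Hence $\HH^1(\coo_Y(l-1))\cong\HH^1(\coo_Y(l))$ for $l\ge d-1$, and all these groups vanish.
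\end{proof}

\begin{proof}[Proof of \eqref{bound}]
We have $\HH^3(E(m))=0$ for $m\ge-3$ by duality, and $\HH^2(E(m))=0$ for $m\ge n-2$ by Lemma \ref{eta}. So if $E$ is not $2n$-regular, Proposition \ref{key} applies. Let $t$, $d$ and $G$ be as in that proposition. We derive a contradiction.

Let $r$ be the maximum of $r(C)$ over the irreducible components $C$ of the support of $G$, and put
\[
\rho=r+\eps,\qquad w=2n-\kappa(r)=n-\rho(r+1).
\]
By Lemma \ref{gen}, the sections of $E(\kappa(r))$ generate $G(\kappa(r))$ outside a finite set. Since $\kappa(0)=n+\eps$, Proposition \ref{key}(ii) forces $r\ge1$. Lemma \ref{speciality} gives $2n-1\le t\le\kappa(r)+d-3$, so $d\ge w+2$. We have $w\ge0$ by Proposition \ref{goodplane}(i) and Lemma \ref{Lambda}, and $w+2\le n$ because $r\ge1$. Thus Proposition \ref{key}(iii) applies with $c=w+2$, and it shows:
\begin{equation}\label{count}
\text{if some admissible plane satisfies $(*_u)$, then } \Phi(w+2)\le\Lambda_u .
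\end{equation}

\smallskip
\emph{Step 1: the numerical cases.} Let $z=n-\rho(\rho+u)$, which is nonnegative whenever $(*_u)$ holds. Substituting in the definitions of $\Phi$ and $\Lambda_u$ gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\eps&u&w&\qquad\Phi(w+2)-\Lambda_u\\ \hline
1&1&z+\rho&(\rho^2-\rho+1)z+\rho^2+\rho+1\\
0&2&z+r&(r^2+1)z+\frac12(r+2)(r+3)\\
0&1&z&(r^2-r+2)(w-r-1)+\frac12(r^2+5r+10)
\end{array}
\]
Some admissible plane satisfies $(*_1)$. So \eqref{count} and the first row exclude $\eps=1$, and the third row gives $w\le r$. By the second row, no admissible plane satisfies $(*_2)$. In view of Proposition \ref{goodplane}(ii), we are left with the following situation:
\[
\eps=0,\qquad n=r^2+r+w,\qquad 0\le w\le r,
\]
and $E$ has a nonzero section $\sigma$ that is nowhere of type $(r,r+2)$.

\smallskip
\emph{Step 2: the support of $G$ is a line.} Let $H$ satisfy $(*_1)$, and put $c=2r+w$, so that $c\le n$. By Lemma \ref{Lambda}, at most the first $c$ terms of the sum $\Lambda(H)$ are nonzero. By Lemma \ref{eta} we get $\Lambda(H)\le\sum_{a=0}^{c-1}(n-a)<\Phi(c)$. Proposition \ref{key}(iii) therefore gives
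\begin{equation}\label{dsmall}
d<2r+w .
\end{equation}
It follows that $\kappa(r-1)=2n-w-2r\le2n+1-d$. By Lemma \ref{gen} and Proposition \ref{key}(ii), every component $C$ of the support of $G$ must have $r(C)=r$.

The zero scheme of $\sigma$ has degree $n$. By Lemma \ref{curve}, it has multiplicity at least $r(r+1)$ along each such $C$. As $n<2r(r+1)$, the support of $G$ is a single line $L$.

\smallskip
\emph{Step 3: the first neighbourhood of $L$.} Let $\cI$ be the ideal sheaf of $L$, and write $E|_L=\coo_L(a)\oplus\coo_L(-a)$ with $a\ge0$. Since $E(\kappa(r))$ is generated by global sections at a general point of $L$,
\begin{equation}\label{abound}
a\le\kappa(r)=2n-w .
\end{equation}
Let $K$ be the kernel of $E\to\coo_L(-a)$. The exact sequence
\[
0\to\coo_L(-a-1)^{\oplus2}\to K/\cI K\to\coo_L(a)\to0
\]
shows that $K/\cI K$ is a vector bundle on $L$, of rank three and degree $-a-2$.

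Take a local frame $e_+,e_-$ of $E$ that lifts the splitting on $L$. Then $K=\coo e_+\oplus\cI e_-$. Write $\sigma=fe_++ge_-$. By Lemma \ref{curve}, $f$ and $g$ lie in $\cI^r$. The class of $\sigma$ modulo $\cI^{r+1}E$ is a global section of $E|_L(-r)^{\oplus(r+1)}$, and $\coo_L(-a-r)$ has no sections. Hence $g\in\cI^{r+1}$. The wedge product with $\sigma$ therefore maps $K$ into $\cI^{r+1}$, and it induces
\[
\theta:K/\cI K\longrightarrow\cI^{r+1}/\cI^{r+2}\cong\coo_L(-r-1)^{\oplus(r+2)} .
\]

We claim that $\theta$ is injective. Let $x,y$ be local equations of $L$. Up to sign, $\theta$ sends the basis $e_+,xe_-,ye_-$ to the classes of $g,xf,yf$. We have $f\notin\cI^{r+1}$, since otherwise $n\ge(r+1)^2$, contrary to $w\le r$. So the classes of $xf$ and $yf$ are independent at the generic point of $L$. If the class of $g$ depended on them, then near a general point of $L$ we would have $g-\lambda f\in\cI^{r+2}$ for some $\lambda\in\cI$. The section $\sigma$ would have type $(r,r+2)$ there, which Step 1 excludes. This proves the claim.

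Each of the three summands of $K/\cI K$ thus has degree at most $-r-1$. Their degrees add up to $-a-2$. So each of them has degree at least $2r-a$, and by \eqref{abound} at least $2r+w-2n$.

\smallskip
\emph{Step 4: conclusion.} Let $G_1\subseteq G$ be the image of $K$. Then $G/G_1$ is a quotient of $\coo_L(-a)$, and $\cI^jG_1/\cI^{j+1}G_1$ is a quotient of $(K/\cI K)(-j)^{\oplus(j+1)}$. Since $G$ is pure of degree at most $d$, we have $\cI^dG=0$. By \eqref{dsmall}, only indices $j<2r+w$ occur.

So $G$ has a finite filtration whose factors are quotients of sums of line bundles on $L$ of degree at least $-2n$. As $t\ge2n-1$, we conclude that $\HH^1(G(t))=0$. This contradicts Proposition \ref{key}(i).
\end{proof}

\section{Bundles of arbitrary rank}\label{higher}

In this section and the next the characteristic is again arbitrary. Let $E$, $\mu$ and $\Delta$ be as in Theorem \ref{anyrank}. The following lemma uses the relative Harder--Narasimhan filtration, as the usual proof of the Grauert--M\"ulich theorem does.

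\begin{lemma}\label{variance}
Let $p\in\PP^N$ be any point, and let $(a_1,\dots,a_s)$ be the splitting type of $E$ on a general line through $p$. Then $\sum_i(a_i-\mu)^2\le2\Delta$.
\end{lemma}

\begin{proof}
Blow up $p$, with $\beta,\pi,B$ as before. Extend the Harder--Narasimhan filtration on the generic fibre of $\pi$ to a filtration of $\beta^*E$ by saturated subsheaves. Its factors $G_1,\dots,G_l$ are torsion free. On a general fibre, $G_j$ restricts to $\coo(b_j)^{\oplus s_j}$, with $b_1>\dots>b_l$.

Let $d_j$ be the degree of $G_j$ on a general line of $\PP^N$. By semistability the partial sums of the numbers $d_j-s_j\mu$ are nonpositive, and their total is zero. Summation by parts gives
\[
\sum_jb_jd_j\le\mu\sum_js_jb_j=s\mu^2 .
\]

Now restrict to the inverse image under $\pi$ of a general line, where the $G_j$ remain torsion free. Put $G'=G_j\otimes\beta^*\coo(-b_j)$. This sheaf is trivial on a general fibre, and $c_1(G')$ is $d_j-s_jb_j$ times the class of a fibre. Riemann--Roch gives $\ch_2(G')=\chi(G'(-B))$. This number is nonpositive, because $\pi_*G'(-B)=0$ and $R^1\pi_*G'(-B)$ has finite length. Hence $\ch_2(G_j)\le b_jd_j-\frac12s_jb_j^2$. Adding over $j$,
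\[
\ch_2(E)\le s\mu^2-\tfrac12\sum_ia_i^2=\tfrac12s\mu^2-\tfrac12\sum_i(a_i-\mu)^2 .
\]
Since $\Delta=\frac12s\mu^2-\ch_2(E)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{anyrank}]
Given $p$, apply Proposition \ref{lift}(i) to a general line through $p$. By Lemma \ref{variance},
\[
\delta=\Delta+\tfrac12\sum_i(a_i-\mu)^2\le2\Delta\qquad\text{and}\qquad\mu-\min_ia_i\le\sqrt{2\Delta}.
\]
So $E(m)$ is generated at $p$ as soon as $\mu+m\ge2\Delta+\sqrt{2\Delta}$.
\end{proof}

\section{Sharpness of the bounds}\label{sharp}

The examples come from the simplest primitive multiple lines, in the sense of B\u anic\u a and Forster \cite{BF}. Their regularity is forced by a jumping line of high order, the phenomenon studied in \cite{Cha}. We claim no novelty for the construction, and give the computation in full.

Fix integers $q,e\ge2$. Let $L$ be the line $x_0=x_1=0$, and put $F=x_0x_2^e-x_1x_3^e$. The ideal $(x_0^q,x_1^q,F)$ defines a curve $Y$ supported on $L$. This ideal equals $(F,x_1^q)$ where $x_2\ne0$, and $(F,x_0^q)$ where $x_3\ne0$. So $Y$ is a local complete intersection of degree $q$, and the sequence
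\begin{equation}\label{syz}
0\to\cS\to\coo(-q)^{\oplus2}\oplus\coo(-e-1)\xrightarrow{(x_0^q,\ x_1^q,\ F)}\cI_Y\to0
\end{equation}
defines a vector bundle $\cS$ of rank two.

\begin{prop}\label{examples}
The bundle $E=\cS\big(q+\lfloor\frac{e+1}{2}\rfloor\big)$ has $c_1=0$ for $e$ odd and $c_1=-1$ for $e$ even, and
\[
4c_2-c_1^2=4qe-(e+1)^2 .
\]
It is semistable if $2q\ge e+1$, and stable if $2q>e+1$. For $m<qe-\lfloor\frac{e+1}{2}\rfloor$, the bundle $E(m)$ is not globally generated.
\end{prop}

\begin{proof}
From \eqref{syz} we get $c_1(\cS)=-(2q+e+1)$ and $c_2(\cS)=q^2+2q(e+1)-q$. This gives the Chern classes of $E$.

A nonzero section of $\cS(m)$ is a relation $A_0x_0^q+A_1x_1^q+A_2F=0$ of degree $m$. If $A_2=0$, then $m\ge2q$. If $A_2\ne0$, then $A_2\in(x_0,x_1)^{q-1}$, because $F$ vanishes only to first order along $L$; hence $m\ge q+e$. The slope of $\cS$ is $-q-\frac{e+1}{2}$, and $e>\frac{e+1}{2}$, so the statements on stability follow.

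Restrict \eqref{syz} to $L$. The sheaf $\cI_Y\otimes\coo_L$ is locally free of rank two, so the image of $\cS|_L$ in the middle term is a line subbundle. The form $(x_0x_2^e)^q-(x_1x_3^e)^q$ is divisible by $F$, with quotient in $(x_0,x_1)$. This gives a relation of degree $q(e+1)$ whose restriction to $L$ is $(x_2^{qe},-x_3^{qe},0)$. It vanishes nowhere on $L$, so it spans that line subbundle. Hence $\coo_L(-q(e+1))$ is a quotient of $\cS|_L$, which proves the last statement.
\end{proof}

Since $E(\reg E)$ is globally generated, we have $\reg(E)\ge qe-\lfloor\frac{e+1}{2}\rfloor$. For $r\ge1$ we obtain the following bundles.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
(q,e)&c_1&c_2&qe-\lfloor\frac{e+1}{2}\rfloor&\\ \hline
(r+1,\,2r+1)&0&r^2+r&2c_2&\text{semistable}\\
(r+2,\,2r+1)&0&r^2+3r+1&2c_2-2r-1&\text{stable}\\
(r+1,\,2r)&-1&r^2+r&2c_2-r&\text{stable}
\end{array}
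\]
Together with \eqref{bound}, this completes the proof of Theorem \ref{main}.

Finally, let $E$ be a bundle from the first row. Then $E\oplus\coo^{\oplus(s-2)}$ is semistable with $\mu=0$ and $\Delta=r^2+r$, and its twist by $2\Delta-1$ is not globally generated. Letting $r$ grow proves the last assertion of Theorem \ref{anyrank}.

\end{document}
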